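\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oa}{\mathbf{a}}
\newcommand{\ob}{\mathbf{b}}
\newcommand{\hk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tcap}{cap}
\DeclareMathOperator*{\avg}{avg}
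\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Thermal capacity and parabolic systems]{Thermal capacity and the
Cauchy problem for parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the lower order coefficients of a second order
parabolic system in divergence form can be. If their size $V$ is dominated
by a small multiple of thermal capacity on short time intervals, then the
Cauchy problem is well-posed, uniqueness holds in $L^2_tH^1_x$, and the
fundamental solution operators satisfy $L^2$ off-diagonal estimates. The
leading coefficients are complex and only measurable. Conversely, a uniform
$L^p$ bound for the propagator of a single real equation with potential
$-V$ forces domination of $V$ by thermal capacity. The condition is
therefore necessary and sufficient up to the value of a constant. It covers
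the critical mixed Lebesgue and Lorentz spaces considered by Auscher and
Egert, as well as Morrey, Kato and form-bounded classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weak solutions of a parabolic Cauchy problem are usually obtained from an
energy estimate, in which the lower order terms have to be absorbed by the
leading ones. Here, the operator is $\partial_t+\cL$, where
\begin{equation}\label{eq:L}
\cL u=-\div(A\nabla u+\oa u)+\ob\nabla u+cu
\end{equation}
has measurable complex coefficients that depend on $(t,x)$, and $A$ is
bounded and elliptic. We ask for which functions
\[
V\ge|\oa|^2+|\ob|^2+|c|
\]
the absorption is possible.

For real equations, the classical answers of Lady\v zenskaja, Solonnikov
and Ural'ceva \cite{LSU} and of Aronson \cite{Ar} use mixed Lebesgue norms,
see also \cite{KRW}. Auscher and Egert \cite{AE} treat complex systems by a
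variational method on $L^2_t\dot H^1_x\cap\dot H^{1/2}_tL^2_x$. Their main
theorem gives well-posedness and fundamental solution operators when $V$ is
the sum of a bounded function and a small function in
$L^{\tilde r}_tL^{\tilde q}_x$, where
\begin{equation}\label{eq:compatible}
\frac1{\tilde r}+\frac n{2\tilde q}=1,\qquad 1<\tilde r,\tilde q\le\infty.
\end{equation}
When $\tilde r=\infty$, a lower bound on $\cL$ can replace smallness. They
also prove off-diagonal estimates and allow a weak Lebesgue norm in $x$.
With weak norms in both variables they obtain invertibility, but not the
causality that the Cauchy problem requires. The same restriction appears in
Baadi's extension to degenerate equations \cite{Ba}. Other scales have been
studied for scalar equations: Kato classes by Zhang \cite{Zh}, and Morrey
classes, for more regular leading coefficients, by Krylov \cite{Kr2} and
Kinzebulatov \cite{Ki}.

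All these are sufficient conditions. In elliptic theory one has a necessary
and sufficient one: Maz'ya's comparison of $V\,dx$ with Newtonian capacity,
see \cite{Ma,MV}. We show that its parabolic counterpart is
\begin{equation}\label{eq:intro}
\iint_EV\,dx\,dt\le\beta\,\tcap(E)\qquad\text{for all compact sets }E,
\end{equation}
where $\tcap$ is the thermal capacity. Pierre \cite{Pi} has identified this
capacity with that of Lions' space
$L^2_tH^1_x\cap H^1_tH^{-1}_x$. It differs from the capacities of parabolic
Riesz potentials that govern the trace inequalities and nonlinear problems
in \cite{Ng,DP}. Our main conclusions are Theorems~\ref{thm:Cauchy}
and~\ref{thm:nec}, which combine into the equivalence of
Corollary~\ref{cor:equiv}. Let us describe them.

\step{One condition for all scales of coefficients.}
If \eqref{eq:intro} holds on short time intervals with $\beta$ below a
threshold that depends only on ellipticity, then the Cauchy problem is
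well-posed (Theorem~\ref{thm:Cauchy}) and its propagators have Gaussian
decay in $L^2$ (Theorem~\ref{thm:ODE}). This covers the assumptions of the
main theorem of \cite{AE}, the space
$L^{\tilde r,\infty}_tL^{\tilde q,\infty}_x$, the endpoint
$L^1_tL^\infty_x$, the classes in Section~\ref{sec:examples} and all their
sums. Positivity of the heat kernel takes over the role of the half-order
time derivative, although the system itself has no positivity.

\step{Uniqueness without further integrability.}
Solutions are unique among all $u\in L^2_tH^1_x$ for which the equation
makes sense. In \cite{AE,Ba} an additional mixed norm of $u$ is assumed
finite when there are unbounded lower order terms.

\step{Necessity.}
Let $A$ be any real elliptic matrix. If the propagators of
$\partial_t-\div A\nabla-V$ are bounded by $M$ on one space $L^p$, then
\eqref{eq:intro} holds with $\beta=C(1+\log M)$. No gradient estimate is
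assumed. Thus, no condition on the size of $V$ alone can go beyond
\eqref{eq:intro}. For time-independent $V$, $A=I$ and $p=2$, the
corresponding fact comes from the spectral theorem. In general we have to
construct a positive solution whose logarithm is in parabolic $\BMO$.

\medskip

The proofs borrow Maz'ya's truncation at dyadic levels \cite{Ma},
renormalization in the sense of DiPerna and Lions \cite{DL}, Davies'
exponential weights \cite{Da}, the logarithmic substitution of Moser
\cite{Mo} together with its link to capacity through Riccati equations
\cite{HMV}, and the compensated compactness argument of \cite{CLMS}.

We only consider second order systems on $\R^n$, and only conditions on the
size of $V$. Coefficients that are admissible because of cancellation, such
as the skew-symmetric $\BMO$ matrices in \cite{AE}, are not covered. Nor
are the drifts below square integrability that \cite{Ki} allows for the
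heat operator.

\section{Lower order coefficients and thermal capacity}

Functions on a strip $J\times\R^n$ are extended by zero. We write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2_x$, and $\|\cdot\|_p$ for Lebesgue norms in $(t,x)$. An
\emph{absolute} constant depends on nothing, not even on the dimensions. We
use the parabolic distance $d(t,x)=\max(|t|^{1/2},|x|)$, its balls
$Q(z,r)$, and the notation $\avg$ for averages.

\subsection{Functions of finite energy}

Let $P_t=e^{t\Delta}$ and
$\hk(t,x)=1_{t>0}(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Set $Kg=\hk*g$ and let
$K^*$ be convolution with $\hk(-t,x)$. For scalar or vector functions define
\[
\|g\|_{\cE}=\Big(\iint|g|\,K|g|\Big)^{1/2},\qquad
\|u\|_{\cE'}=\sup_{\|g\|_{\cE}\le1}\iint|u||g|,
\]
and let $\cE$ be the set of $g$ with $\|g\|_\cE<\infty$. If $g$ is bounded
with bounded support, then the Fourier transform gives
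\begin{equation}\label{eq:Fourier}
\Re\iint Kg\cdot\bar g=(2\pi)^{-n-1}\iint
\frac{|\xi|^2}{\tau^2+|\xi|^4}\,|\hat g(\tau,\xi)|^2\,d\tau\,d\xi .
\end{equation}
So $K+K^*$ is positive semi-definite. It also has a non-negative kernel
that dominates $\hk$. By the Cauchy--Schwarz inequality and monotone
convergence, $\|\cdot\|_\cE$ is a norm and
\begin{equation}\label{eq:CS}
\iint|h|\,K|g|\le2\|g\|_\cE\|h\|_\cE .
\end{equation}
Taking for $h$ the indicator of a cylinder far in the future, we see that
convergence in $\cE$ implies convergence in $L^1$ on bounded sets. Bounded
functions with bounded support are dense in $\cE$ by dominated convergence.
Contractivity of $P_t$ yields
\begin{equation}\label{eq:L1L2}
\|g\|_\cE^2\le\tfrac12\|g\|_{L^1_tL^2_x}^2 .
\end{equation}

\subsection{Main regularity estimate}

Let $J=(s,s')$ be a bounded interval. An equation on $J\times\R^n$ with an
initial condition at time $s$ is always understood weakly, against test
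functions in $C_c^\infty([s,s')\times\R^n)$. The next lemma extends Lions'
embedding theorem to forcing terms in $\cE$.

\begin{lem}\label{lem:heat}
Let $\psi\in L^2_x$, $F\in L^2(J\times\R^n)$, $g\in\cE$, and
$D=\|\psi\|+\|F\|_2+\|g\|_\cE$. The problem
$\partial_tu-\Delta u=-\div F+g$, $u(s)=\psi$, has exactly one solution in
$L^2(J;H^1_x)$. It belongs to $C(\bar J;L^2_x)$, satisfies
$\|u\|_{\cE'}\le2D$, and for $t\in\bar J$,
\begin{equation}\label{eq:energy}
\tfrac12\|u(t)\|^2+\int_s^t\|\nabla u\|^2
=\tfrac12\|\psi\|^2+\Re\int_s^t\langle F,\nabla u\rangle+\langle g,u\rangle .
\end{equation}
\end{lem}

\begin{proof}
Uniqueness is classical \cite{Li}. So are existence, continuity and
\eqref{eq:energy} when $g$ is bounded with bounded support. In this case
write $u=u_0+Kg$, where $u_0$ has data $(\psi,F,0)$. From \eqref{eq:energy}
and $|Kg|\le K|g|$ we get
\begin{equation}\label{eq:Kg}
\tfrac12\|Kg(t)\|^2+\int_s^t\|\nabla Kg\|^2\le\|g\|_\cE^2 ,
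\end{equation}
and \eqref{eq:CS} gives $\|Kg\|_{\cE'}\le2\|g\|_\cE$. Next, let $h$ be
bounded with bounded support in $\bar J\times\R^n$ and $v=K^*h$. By
duality and the backward version of \eqref{eq:Kg},
\[
\Big|\iint u_0\cdot\bar h\Big|
=\Big|\langle\psi,v(s)\rangle+\int_J\langle F,\nabla v\rangle\Big|
\le(\sqrt2\|\psi\|+\|F\|_2)\|h\|_\cE .
\]
Since $\|h\|_\cE$ depends only on $|h|$, this bounds $\|u_0\|_{\cE'}$, and
$\|u\|_{\cE'}\le2D$ follows.

For general $g$, take approximations that converge in $\cE$. By the above
estimates, the solutions converge in $C(\bar J;L^2_x)$, in $L^2(J;H^1_x)$
and for the norm $\|\cdot\|_{\cE'}$. This allows us to pass to the limit in
the equation and in every term of \eqref{eq:energy}.
\end{proof}

\subsection{The trace inequality}

\begin{defn}
For a measurable function $V\ge0$ on $\R^{n+1}$, set
\[
[V]=\sup_{\|h\|_2\le1}\|V^{1/2}h\|_\cE^2,\qquad [V]_J=[V1_{J\times\R^n}].
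\]
\end{defn}

This quantity is homogeneous and increasing in $V$, continuous along
increasing sequences, and invariant under translations and time reversal.
By definition and by duality,
\begin{equation}\label{eq:mult}
\|V^{1/2}h\|_\cE\le[V]^{1/2}\|h\|_2,\qquad
\|V^{1/2}u\|_2\le[V]^{1/2}\|u\|_{\cE'} .
\end{equation}
Applying the second inequality to a positive solution of the heat equation
shows that $V$ is integrable on bounded sets if $[V]<\infty$.

Let $\cZ$ be the space of Schwartz functions on $\R^{n+1}$ whose Fourier
transforms have compact support in $\{\xi\ne0\}$. For $\phi\in\cZ$ let
$F_\phi=\nabla\Delta^{-1}\partial_t\phi$, so that
$\partial_t\phi=\div F_\phi$. The homogeneous norm of Lions' space is
\[
\|\phi\|_W^2=\|\nabla\phi\|_2^2+\|F_\phi\|_2^2
=(2\pi)^{-n-1}\iint\frac{\tau^2+|\xi|^4}{|\xi|^2}\,|\hat\phi|^2 .
\]

\begin{prop}\label{prop:trace}
The number $[V]$ is the best constant in the inequality
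\[
\iint V|\phi|^2\le[V]\,\|\phi\|_W^2,\qquad\phi\in\cZ .
\]
In particular, $[V_1+V_2]\le[V_1]+[V_2]$.
\end{prop}

\begin{proof}
By monotone convergence we may assume that $V$ is bounded with bounded
support. As $\hk\ge0$, the number $[V]$ is the supremum of the left-hand
side of \eqref{eq:Fourier} over $g=V^{1/2}h$, where $h$ is bounded,
complex-valued and $\|h\|_2\le1$. The right-hand side of
\eqref{eq:Fourier} is the supremum of $|\iint g\bar\phi|^2$ over
$\phi\in\cZ$ with $\|\phi\|_W\le1$. It remains to exchange the two suprema.
\end{proof}

Since the weights in \eqref{eq:Fourier} and in $\|\cdot\|_W$ are stable up
to constants under dilations of $\xi$, a dilation $x\mapsto Rx$ changes
$\|g\|_\cE$ and $[V]$ by factors that are bounded above and below in terms
of $R$ and $n$.

\subsection{Capacitary characterization}

The thermal capacity of a compact set $E\subset\R^{n+1}$ is
\[
\tcap(E)=\sup\{\mu(E):\ \mu\ge0\text{ is a measure on }E,\ K\mu\le1\},
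\]
see \cite{Wa}. We need two lemmas, which will serve again for uniqueness.

\begin{lem}\label{lem:maxprinciple}
Let $[V]_J<\infty$ and let $E\subset J\times\R^n$ be measurable. Then
\[
\iint_EV\le4[V]_J\,\sup_\sigma\iint\sigma,
\]
where $\sigma\ge0$ is bounded, has compact support in $J\times\R^n$,
vanishes outside of $E$ and satisfies $K^*\sigma\le1$.
\end{lem}

\begin{proof}
Let $\beta=[V]_J$, which we may assume positive. Let
$0\le\sigma_0\le V1_E$ be bounded with compact support in $J\times\R^n$.
As $\sigma_0\le V^{1/2}\sigma_0^{1/2}$, we have
$\iint\sigma_0K^*\sigma_0\le\beta\iint\sigma_0$. Hence,
$\sigma_1=\sigma_01_{\{K^*\sigma_0\le2\beta\}}$ carries at least half of
the mass of $\sigma_0$. The function $v=K^*\sigma_1$ solves
$-\partial_tv-\Delta v=\sigma_1$, vanishes for large $t$, and satisfies
$v\le2\beta$ where $\sigma_1\ne0$. Testing the equation with
$(v-2\beta)_+$ gives $v\le2\beta$ everywhere. Take
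$\sigma=\sigma_1/(2\beta)$ and let $\sigma_0$ increase to $V1_E$.
\end{proof}

Fix a smooth function $\Phi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1]$
and $1$ on $[2,\infty)$. For $j\in\mathbb Z$ and a vector $z$, set
$\Phi_j(z)=\Phi(2^{-j}|z|)$. We identify $\mathbb C^N$ with $\R^{2N}$. If
$\partial_tu=\div H+f$, then formally
\begin{equation}\label{eq:chain}
\partial_t\Phi_j(u)=\div\big(\Phi_j'(u)H\big)
-\nabla\big(\Phi_j'(u)\big)\cdot H+\Phi_j'(u)f .
\end{equation}

\begin{lem}\label{lem:level}
Let $u\in L^2(J;H^1_x)$, and suppose that \eqref{eq:chain} holds with
initial value $0$ for some functions $H$ and $f$. Let $\mu\ge0$ be a finite
measure with compact support in $J\times\R^n$ such that $K^*\mu\le1$ and
$|u|\ge2^{j+1}$ holds $\mu$-almost everywhere. Assume that $\mu$ has a
bounded density or that $u$ is continuous. Then, with an absolute constant,
\begin{equation}\label{eq:level}
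4^j\mu(\R^{n+1})\le C\iint_{2^j<|u|<2^{j+1}}|\nabla u|^2+|H|^2+|u||f| .
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be the integral on the right, which we may assume finite. Put
$y=\Phi_j(u)$ and write \eqref{eq:chain} as $\partial_ty=\div G+h$. The
derivatives $\Phi_j'$ and $\Phi_j''$ vanish unless $2^j<|z|<2^{j+1}$, and
they are bounded by $C2^{-j}$ and $C4^{-j}$. Thus,
\[
\|G-\nabla y\|_2^2+\|h\|_1\le C4^{-j}I .
\]
Let $m$ be the mass of $\mu$, let $\mu_\eta$ be a mollification of $\mu$,
and $v=K^*\mu_\eta$. Then $0\le v\le1$ and $\|\nabla v\|_2^2\le m$ by
\eqref{eq:Kg}. The function $v$ is smooth, vanishes near $t=s'$ and decays
rapidly in $x$, so it can be used as a test function. We find
\[
\iint y\,\mu_\eta=\iint(\nabla y-G)\cdot\nabla v+hv
\le m^{1/2}\|G-\nabla y\|_2+\|h\|_1 .
\]
The left-hand side tends to $m$ as $\eta\to0$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:cap}
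Let $\beta$ be the best constant in \eqref{eq:intro}. Then
$\beta/4\le[V]\le C\beta$ with an absolute constant $C$.
\end{thm}

\begin{proof}
Since $[V]$ is invariant under time reversal, we may replace $K$ by $K^*$
in the definition of $\tcap$. The first inequality follows from
Lemma~\ref{lem:maxprinciple}. For the second one, let $\phi\in\cZ$. The
sets $E_j=\{|\phi|\ge2^{j+1}\}$ are compact, and $\Phi_j(\phi)$ is smooth
with compact support. Lemma~\ref{lem:level} applies on a large interval
with $H=F_\phi$ and $f=0$. Summing over $j$, we get
\[
\iint V|\phi|^2\le\sum_j4^{j+2}\iint_{E_j}V
\le16\beta\sum_j4^j\tcap(E_j)\le C\beta\|\phi\|_W^2 .
\]
We conclude by Proposition~\ref{prop:trace}.
\end{proof}

\subsection{Examples}\label{sec:examples}

The following bounds can be combined by subadditivity. They are not used in
the proofs of the theorems.

\begin{enumerate}
\item \emph{Mixed Lorentz spaces.} Under \eqref{eq:compatible} we have
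$[V]\le C\|V\|_{L^{\tilde r,\infty}_tL^{\tilde q,\infty}_x}$. Indeed, let
$r=2\tilde r'$ and $q=2\tilde q'$. The embedding in \cite[Sec.~2.15]{AE}
reads
\[
\|\phi\|_{L^{r,2}_tL^{q,2}_x}^2\le C\iint(|\tau|+|\xi|^2)|\hat\phi|^2 .
\]
The right-hand side is at most $C\|\phi\|_W^2$, and we apply H\"older's
inequality. By duality and \eqref{eq:Fourier}, we also have
$L^{r',2}_tL^{q',2}_x\subset\cE$.

\item \emph{The endpoint.} By \eqref{eq:L1L2},
$[V]\le\frac12\|V\|_{L^1_tL^\infty_x}$. In particular,
$[V]_J\le|J|\,\|V\|_\infty$.

\item \emph{Form bounds.} If $\int V(t)|v|^2\le\beta\|\nabla v\|^2$ for
almost every $t$ and all $v\in H^1_x$, then $[V]\le\beta$.

\item \emph{Kato classes.} If $KV\le\beta$, then \eqref{eq:intro} holds by
the definition of $\tcap$, so that $[V]\le C\beta$. By time reversal,
$K^*V\le\beta$ suffices as well.

\item \emph{Morrey classes.} Let $p>1$ and suppose that
$r^2(\avg_{Q(z,r)}V^p)^{1/p}\le\beta$ for all $z,r$. The parabolic
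Fefferman--Phong inequality states that
$\|V^{1/2}(d^{-n-1}*f)\|_2^2\le C\beta\|f\|_2^2$, see \cite{SW,Kr1}.
Letting $r\to\infty$ in \eqref{eq:pointwise} below, we obtain
$[V]\le C\beta$.
\end{enumerate}

\section{The Cauchy problem}

\subsection{Assumptions and a priori estimate}

Let $0<\delta\le T<\infty$ and $0<\lambda\le1\le\Lambda$. We consider
\eqref{eq:L} on $(0,T)\times\R^n$ for $\mathbb C^N$-valued functions. The
coefficients are measurable matrices of the appropriate sizes, equipped
with operator norms. The form of $\cL$ at a fixed time is
\[
\langle\cL v,v\rangle=\langle A\nabla v+\oa v,\nabla v\rangle
+\langle\ob\nabla v+cv,v\rangle .
\]
With a small absolute constant $\eps_*>0$, to be fixed in the proofs of
Lemma~\ref{lem:apriori} and Proposition~\ref{prop:reg}, we assume (A1) and
one of (A2), (A2)$'$.

\begin{itemize}
\item[(A1)] $|A|\le\Lambda$ and $|\oa|^2+|\ob|^2+|c|\le V$.

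\item[(A2)] $[V]_J\le\eps_*(\lambda/\Lambda)^2$ for all intervals
$J\subset(0,T)$ with $|J|\le\delta$. For almost every $t$ and all
$v\in H^1_x$,
\[
\Re\langle A(t)\nabla v,\nabla v\rangle\ge\lambda\|\nabla v\|^2 .
\]

\item[(A2)$'$] $[V]_J\le\eps_*$ for the same intervals. For almost every
$t$ and all $v\in H^1_x$ with $V(t)^{1/2}v\in L^2_x$,
\[
\Re\langle\cL v,v\rangle\ge\lambda\|\nabla v\|^2-(8\delta)^{-1}\|v\|^2 .
\]
\end{itemize}

By subadditivity, $[V]<\infty$. For $J=(s,s')\subset(0,T)$, a
\emph{solution} of
\begin{equation}\label{eq:CP}
\partial_tu+\cL u=-\div F+g\quad\text{in }J\times\R^n,\qquad u(s)=\psi,
\end{equation}
is a function $u\in L^2(J;H^1_x)$ such that $cu$ is integrable on bounded
sets and \eqref{eq:CP} holds weakly. The terms $\oa u$ and $\ob\nabla u$
are automatically integrable on bounded sets. The data will always be as in
Lemma~\ref{lem:heat}, and $D$ has the same meaning as there. Let $\cX(J)$
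be the Banach space of $u\in C(\bar J;L^2_x)$ for which
\[
\|u\|_{\cX(J)}=\sup_{t\in\bar J}\|u(t)\|+\|\nabla u\|_2+\|V^{1/2}u\|_2
\]
is finite.

\begin{lem}\label{lem:apriori}
Let $|J|\le\delta$ and let $u$ be a solution of \eqref{eq:CP} with
$V^{1/2}u\in L^2$. Then $u\in\cX(J)$ and $\|u\|_{\cX(J)}\le C_0D$, where
$C_0\ge1$ depends only on $\lambda,\Lambda$.
\end{lem}

\begin{proof}
Write $X=\|\nabla u\|_2$, $Y=\|V^{1/2}u\|_2$, $Z=\|u\|_{\cE'}$ and
$\beta=[V]_J$.

\step{Step 1: Comparison with the heat equation.}
We have $\partial_tu-\Delta u=-\div F_1+g_1$ with
\[
F_1=F-(A-I)\nabla u-\oa u,\qquad g_1=g-\ob\nabla u-cu .
\]
By (A1) and \eqref{eq:mult}, $\|F_1\|_2\le\|F\|_2+2\Lambda X+Y$ and
$\|g_1\|_\cE\le\|g\|_\cE+\beta^{1/2}(X+Y)$. Lemma~\ref{lem:heat} shows that
$u\in\cX(J)$, that $Z$ is finite, and that
\[
Z\le2D+4\Lambda X+2Y+2\beta^{1/2}(X+Y).
\]
Also $Y\le\beta^{1/2}Z$. If $\eps_*\le1/36$, we can absorb the terms
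containing $Y$ and obtain
\begin{equation}\label{eq:YZ}
Z\le4D+9\Lambda X,\qquad Y\le\beta^{1/2}(4D+9\Lambda X).
\end{equation}

\step{Step 2: Energy estimate.}
The identity \eqref{eq:energy} becomes
\begin{equation}\label{eq:energyL}
\tfrac12\|u(t)\|^2+\Re\int_s^t\langle\cL u,u\rangle
=\tfrac12\|\psi\|^2+\Re\int_s^t\langle F,\nabla u\rangle+\langle g,u\rangle .
\end{equation}
Let $S=\sup_t\|u(t)\|$. We use \eqref{eq:energyL} at a time where $S$ is
attained and at $t=s'$. This gives
\[
\tfrac12S^2+\lambda X^2\le2D(D+X+Z)+2R,
\]
where $R=2XY+Y^2$ under (A2) and $R=S^2/8$ under (A2)$'$. In the first
case, \eqref{eq:YZ} yields $Y\le9\eps_*^{1/2}\lambda(D+X)$, so that
$2R\le\frac\lambda2(D^2+X^2)$ if $\eps_*$ is small enough. In both cases we
can absorb $2R$. Inserting the bound for $Z$ and using Young's inequality,
we get $S+X\le C(\lambda,\Lambda)D$. The bound for $Y$ follows from
\eqref{eq:YZ}.
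\end{proof}

\subsection{Uniqueness}

We now remove the assumption $V^{1/2}u\in L^2$. The first task is to
justify \eqref{eq:chain} although $\oa u$ is not known to be square
integrable. For a related result on scalar equations with divergence-free
drifts, see \cite{BCC}.

\begin{lem}\label{lem:chain}
Let $u\in L^2(J;H^1_x)$ solve $\partial_tu=\div H+f$, $u(s)=0$, where
$H=H_0+\oa u$. Assume that $H_0,\oa$ are square integrable and that $f$ is
integrable on bounded sets. Then \eqref{eq:chain} holds with initial value
$0$ for every $j$.
\end{lem}

\begin{proof}
Constants may depend on $j$ and on the test function $\zeta$, which we fix.
Let $\rho_\eta$, $0<\eta\le1$, be an even mollifier in the $x$-variable,
supported in $B(0,\eta)$. Set $u_\eta=\rho_\eta*u$ and
$\varphi_\eta=\rho_\eta*(\zeta\Phi_j'(u_\eta))$. The function $u_\eta$ is
absolutely continuous in $t$ and vanishes at $t=s$, so that
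\[
-\iint\Phi_j(u_\eta)\,\partial_t\zeta
=\iint-H\cdot\nabla\varphi_\eta+f\cdot\varphi_\eta .
\]
The functions $\varphi_\eta$ are uniformly bounded, are supported in a
fixed bounded set, and tend to $\zeta\Phi_j'(u)$ in $L^2(J;H^1_x)$. Along a
subsequence, they and their gradients converge almost everywhere. Hence, we
can pass to the limit in all terms, except possibly in the one with
$\oa u$. For that term, dominated convergence applies once we know that
\begin{equation}\label{eq:dom}
|u|\,|\nabla\varphi_\eta|\le C(1+\cM|\nabla u|),
\end{equation}
where $\cM$ is the Hardy--Littlewood maximal operator in $x$.

Differentiating either factor of the convolution gives the two bounds
\[
|\nabla\varphi_\eta|\le C\eta^{-1},\qquad
|\nabla\varphi_\eta|\le C(1+\cM|\nabla u|).
\]
If $\nabla\varphi_\eta(t,x)\ne0$, then $|u_\eta(t,x')|\le2^{j+1}$ for some
$x'$ with $|x-x'|\le\eta$. For almost every such $(t,x)$, Poincar\'e's
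inequality yields
\[
|u(t,x)|\le2^{j+1}+C\avg_{B(x,2\eta)}|u(t,\cdot)-u(t,x)|
\le2^{j+1}+C\eta\,\cM|\nabla u|(t,x).
\]
Multiplying the first summand by the second bound, and the second summand
by the first bound, we obtain \eqref{eq:dom}.
\end{proof}

\begin{prop}\label{prop:reg}
If $|J|\le\delta$, then the only solution of \eqref{eq:CP} with zero data
is $u=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:apriori} it suffices to show that $V^{1/2}u\in L^2$. Let
$\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $|\nabla\chi|\le1$. The
function $v=\chi u$ solves $\partial_tv=\div H+f$, $v(s)=0$, with
\[
H=\chi A\nabla u+\oa v,\qquad
f=-\nabla\chi\cdot(A\nabla u+\oa u)-\chi\ob\nabla u-cv .
\]
With absolute constants, we have
\[
|\nabla v|^2+|H|^2+|v||f|\le CV|v|^2+C\Lambda^2(|u|^2+|\nabla u|^2).
\]
Let $m_j$ and $e_j$ be the integrals of $V|v|^2$ and of
$|u|^2+|\nabla u|^2$ over the set $\{2^j\le|v|<2^{j+1}\}$. Apply
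Lemma~\ref{lem:maxprinciple} to $E=\{|v|\ge2^{j+1}\}$, and then
Lemmas~\ref{lem:chain} and~\ref{lem:level} to $v$. The outcome is
\[
m_{j+1}\le4^{j+2}\iint_EV\le C[V]_J\,(m_j+\Lambda^2e_j)
\le\tfrac12(m_j+\Lambda^2e_j),
\]
provided that $\eps_*$ is small enough. Since $V$ is integrable on the
support of $v$, the sums $\sum_{j\le j_0}m_j$ are finite. We may therefore
sum over $j\le j_0$, absorb, and let $j_0\to\infty$ to find
\[
\iint V|\chi u|^2\le\Lambda^2\iint|u|^2+|\nabla u|^2 .
\]
It remains to let $\chi$ tend to $1$.
\end{proof}

\subsection{Well-posedness and the fundamental solution operator}

\begin{thm}\label{thm:Cauchy}
Assume (A1) and one of (A2) or (A2)$'$. Let $\psi\in L^2_x$,
$F\in L^2((0,T)\times\R^n)$ and $g\in\cE$. Then \eqref{eq:CP} has exactly
one solution $u$ on $(0,T)$, and the following hold.
\begin{enumerate}
\item The solution belongs to $C([0,T];L^2_x)$, satisfies the energy
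equality \eqref{eq:energyL} and, with $C=C(\lambda,\Lambda)$,
\[
\sup_t\|u(t)\|+\|\nabla u\|_2+\|V^{1/2}u\|_2
\le C^{T/\delta}\big(\|\psi\|+\|F\|_2+\|g\|_\cE\big).
\]
\item For $0\le s\le t\le T$, let $\Gamma(t,s)\psi$ be the value at time
$t$ of the solution with initial value $\psi$ at time $s$ and no forcing
terms. The operators $\Gamma(t,s)$ are bounded on $L^2_x$ and satisfy
$\Gamma(t,s)=\Gamma(t,r)\Gamma(r,s)$ for $s\le r\le t$. The adjoint of
$\Gamma(t,s)$ is the corresponding operator $\widetilde\Gamma(s,t)$ for the
backward problem associated with $-\partial_t+\cL^*$.
\item For $t\in[0,T]$ and $\tilde\psi\in L^2_x$, with an absolutely
convergent integral,
\[
\langle u(t),\tilde\psi\rangle=\langle\Gamma(t,0)\psi,\tilde\psi\rangle
+\int_0^t\langle F(s),\nabla\widetilde\Gamma(s,t)\tilde\psi\rangle
+\langle g(s),\widetilde\Gamma(s,t)\tilde\psi\rangle\,ds .
\]
\end{enumerate}
\end{thm}

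\begin{proof}
We proceed in three steps.

\step{Step 1: Existence when $|J|\le\delta$.}
For $0\le\theta\le1$ let $\cL_\theta=\theta\cL-(1-\theta)\Delta$. These
operators satisfy our assumptions with the same
$V,\lambda,\Lambda,\delta$. For $\theta=0$, the problem is solvable in
$\cX(J)$ by Lemma~\ref{lem:heat} and \eqref{eq:mult}. For $v\in\cX(J)$ we
can write $(\cL+\Delta)v=-\div F_v+g_v$, linearly in $v$, with
$\|F_v\|_2+\|g_v\|_\cE\le3\Lambda\|v\|_{\cX(J)}$. Suppose that the problem
for $\cL_\theta$ is solvable for all data. Send $v$ to its solution with
data
\[
\big(\psi,\ F-(\theta'-\theta)F_v,\ g-(\theta'-\theta)g_v\big).
\]
By Lemma~\ref{lem:apriori}, this map is a contraction of $\cX(J)$ if
$|\theta'-\theta|\le(6\Lambda C_0)^{-1}$. Its fixed point solves the
problem for $\cL_{\theta'}$. We reach $\theta=1$ in finitely many steps.

\step{Step 2: Uniqueness and proof of (1).}
Split $(0,T)$ into at most $2T/\delta$ consecutive intervals of length at
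most $\delta$. The solutions from Step~1 are continuous in $L^2_x$ and can
be glued. Iterating Lemma~\ref{lem:apriori} gives the estimate in (1).
Uniqueness follows by applying Proposition~\ref{prop:reg} on each interval
in turn.

\step{Step 3: Proof of (2) and (3).}
Boundedness and the composition rule follow from existence and uniqueness
with other initial times. Our assumptions are stable under taking the
adjoint and reversing time, so that
$\tilde u=\widetilde\Gamma(\cdot,t)\tilde\psi$ is well-defined. Both $u$
and $\tilde u$ solve forward heat equations with data as in
Lemma~\ref{lem:heat}. We can thus polarize \eqref{eq:energy}. The terms
containing $\cL$ and $\cL^*$ cancel, and we are left with
\[
\langle u(t),\tilde\psi\rangle-\langle u(s),\tilde u(s)\rangle
=\int_s^t\langle F,\nabla\tilde u\rangle+\langle g,\tilde u\rangle .
\]
The integral converges since $\|\tilde u\|_{\cE'}<\infty$. The case
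$F=0$, $g=0$, with initial time $s$, identifies the adjoint of
$\Gamma(t,s)$. The case $s=0$ then gives (3).
\end{proof}

\begin{rem}[Comparison with \cite{AE}]
By examples (1) and (2) of Section~\ref{sec:examples}, the smallness
assumption in \cite[Sec.~2.11]{AE} implies (A2) for some $\delta$, and the
forcing terms $g+h$ used there belong to $\cE$.

Their alternative assumption, a lower bound on $\cL$, is covered after a
dilation. Indeed, $u(t,Rx)$ solves a system whose lower order coefficients
are controlled by $V(t,Rx)$. If $V=V_0+V_\infty$, then
\[
[V(\cdot,R\,\cdot)]_J\le
CR^{-n/\tilde q}\|V_0\|_{L^{\tilde r,\infty}_tL^{\tilde q,\infty}_x}
+|J|\,\|V_\infty\|_\infty .
\]
The lower bound survives with $\lambda R^{-2}$ in place of $\lambda$. Hence
(A2)$'$ holds for large $R$ and small $\delta$, whatever the size of $V_0$
and for every pair \eqref{eq:compatible}.

One conclusion of \cite{AE}, the half-order time regularity, is false in
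our generality. If $\cL=-\Delta+c(t)$ with $c\in L^1(0,T)$, then
$u(t)=\exp(-\int_0^tc)P_t\psi$, and an absolutely continuous function need
not belong to $H^{1/2}$.
\end{rem}

\begin{rem}[The threshold]
For $\cL=-\Delta+c$ and $V=|c|$, the condition $[V]<1$ already gives
existence and uniqueness in $\cX(0,T)$. Indeed, $u=u_0-K(cu)$, where $u_0$
solves the heat equation with the same data. Multiplying by $V|u|$ and
integrating, we get $\|V^{1/2}u\|_2\le(1-[V])^{-1}\|V^{1/2}u_0\|_2$, which
can replace Lemma~\ref{lem:apriori} in Step~1. The constant $1$ is optimal.
For $n\ge3$, Hardy's potential $V=\beta(\frac{n-2}2)^2|x|^{-2}$ has
$[V]\le\beta$, and if $\beta>1$, then the propagators of
$\partial_t-\Delta-\min(V,k)$ blow up as $k\to\infty$, see \cite{BG}.
\end{rem}

\subsection{$L^2$ off-diagonal estimates}

\begin{thm}\label{thm:ODE}
Under the assumptions of Theorem~\ref{thm:Cauchy}, there are constants
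$C,c_0$, depending only on $\lambda,\Lambda$, with the following property.
If $0\le s<t\le T$, if $E_1,E_2\subset\R^n$ are closed sets at distance
$\varrho$, and if $\psi\in L^2_x$ is supported in $E_1$, then
\[
\|\Gamma(t,s)\psi\|_{L^2(E_2)}\le
C\exp\Big(-\frac{\varrho^2}{4c_0(t-s)}+\frac{c_0(t-s)}\delta\Big)\|\psi\| .
\]
\end{thm}

\begin{proof}
Let $h$ be a bounded real Lipschitz function of $x$ with
$|\nabla h|\le\gamma$. The function $v=e^h\Gamma(\cdot,s)\psi$ belongs to
$\cX(s,T)$ and solves $\partial_tv+\cL v=-\div F+g$ with
\[
F=A(v\otimes\nabla h),\qquad
g=\ob(v\otimes\nabla h)
-\nabla h\cdot\big(A(\nabla v-v\otimes\nabla h)+\oa v\big).
\]
On an interval $J$ of length $\ell\le\delta$, the estimates \eqref{eq:L1L2}
and \eqref{eq:mult} give
\[
\|F\|_2+\|g\|_\cE\le C\Lambda(\gamma\ell^{1/2}+\gamma^2\ell)\|v\|_{\cX(J)} .
\]
If $\gamma^2\ell$ is small enough in terms of $\lambda,\Lambda$, we can
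absorb these terms in Lemma~\ref{lem:apriori}. Then $\|v\|$ grows on $J$ by
a factor of at most $2C_0$. By iteration,
\[
\|e^h\Gamma(t,s)\psi\|\le Ce^{c_0(\gamma^2+1/\delta)(t-s)}\|e^h\psi\| .
\]
Choose $h=\gamma\min(\operatorname{dist}(\cdot,E_1),\varrho)$ and
$\gamma=\varrho/(2c_0(t-s))$.
\end{proof}

\section{Necessity of the capacitary condition}

In this section $N=1$ and $A$ is real, with $|A|\le\Lambda$ and
$A\xi\cdot\xi\ge\lambda|\xi|^2$. For bounded $U\ge0$, let $\Gamma_U(t,s)$
be the propagator of $\partial_t-\div A\nabla-U$. It is given by the
Duhamel series, has a non-negative kernel and increases with $U$.

\begin{thm}\label{thm:nec}
Let $V\ge0$ be measurable on $(0,T)\times\R^n$. Suppose that there are
$p\in[1,\infty]$ and $M\ge1$ such that
\[
\|\Gamma_{\min(V,k)}(t,s)\|_{L^p\to L^p}\le M
\]
for all $k\in\mathbb N$ and $0\le s<t\le T$. Then $[V]\le C(1+\log M)$,
where $C$ depends only on $n,\lambda,\Lambda$.
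\end{thm}

We first record two facts about $\BMO$. Their constants depend only on $n$.
Parabolic $\BMO$ is defined with the balls $Q(z,r)$.

\begin{lem}\label{lem:BMO}
\begin{enumerate}
\item Let $0\le\nu\in L^1\cap L^\infty(\R^{n+1})$ satisfy
$\iint_{Q(z,r)}\nu\le mr^n$ for all $z,r$. Then the norm of $K\nu$ in
parabolic $\BMO$, and that of each $K\nu(t,\cdot)$ in $\BMO(\R^n)$, are at
most $Cm$.
\item There is $\beta_0>0$ such that if $f$ is real and bounded with
$\|f\|_{\BMO(\R^n)}\le\beta\le\beta_0$, then
$\log P_\tau(e^f)\le P_\tau f+C\beta^2$ everywhere, for all $\tau>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), fix $z_0=(t_0,x_0)$ and $r>0$. Split $\nu=\nu_1+\nu_2$ with
$\nu_1=\nu1_{Q(z_0,4r)}$. For every $t$ we have
$\int K\nu_1(t,x)\,dx\le Cmr^n$. The kernel $\hk$ is smooth away from $0$
and parabolically homogeneous of degree $-n$. Hence, for $z\in Q(z_0,r)$,
\[
|K\nu_2(z)-K\nu_2(z_0)|\le Cr\iint d(z_0-z')^{-n-1}\nu_2(z')\,dz'\le Cm .
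\]
Thus, $\avg_{B(x_0,r)}|K\nu(t,\cdot)-K\nu_2(z_0)|\le Cm$ whenever
$|t-t_0|<r^2$. Both claims follow.

For (2), fix $x$ and let $y=f-P_\tau f(x)$. The John--Nirenberg inequality
on the balls $B(x,2^j\sqrt\tau)$ and the Gaussian decay of the kernel give
$P_\tau(e^{\alpha|y|/\beta})(x)\le C$ for some $\alpha>0$. If
$\beta\le\alpha/2$, this implies $P_\tau(y^2e^{|y|})(x)\le C\beta^2$. Now
use $e^y\le1+y+y^2e^{|y|}$ and $P_\tau y(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We begin with some reductions.

\step{Step 1: Reduction to the Laplacian and to smooth potentials.}
Aronson's lower bound \cite{Ar} states that
$\Gamma_0(t,s)\ge\alpha P_{\kappa(t-s)}$ as kernels, where
$\alpha\in(0,1]$ and $\kappa>0$ depend only on $n,\lambda,\Lambda$.
Comparing Duhamel series term by term, we see that $\Gamma_U$ dominates
$\alpha$ times the propagator of $\partial_t-\kappa\Delta-\alpha U$. After
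a dilation in $x$, we may therefore assume $A=I$. We extend $V$ by zero, so
that the hypothesis holds for all real $s<t$. By monotone convergence, we
may also assume that $V$ is bounded with bounded support.

We now have the Feynman--Kac formula
\[
\Gamma_U(t,s)f(x)=\mathbb E_x\Big[f(B_{t-s})
\exp\int_0^{t-s}U(t-\sigma,B_\sigma)\,d\sigma\Big],
\]
where $B$ is the Brownian motion generated by $\Delta$. A mollification of
$V$ is an average of translates of $V$. By Jensen's inequality, its
propagator is dominated by the average of the translated propagators, so it
obeys the same bound $M$. By Proposition~\ref{prop:trace}, it suffices to
treat the mollifications. Altogether, we may assume $V=2U$ with
$0\le U\in C_c^\infty(\R^{n+1})$.

From now on, constants depend only on $n$. For $f,g\ge0$ and $0<\theta<1$,
H\"older's inequality in the Feynman--Kac formula gives
\begin{equation}\label{eq:Holder}
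\Gamma_{\theta U}(t,s)(f^\theta g^{1-\theta})
\le\big(\Gamma_U(t,s)f\big)^\theta\big(P_{t-s}g\big)^{1-\theta},
\end{equation}
and the same holds with $2U$ in place of $U$.

\step{Step 2: A local bound.}
Let $B$ be a ball of radius $r$ and $t-s=2r^2$. Set $E_0=2B$ and
$E_j=2^{j+1}B\setminus2^jB$ for $j\ge1$. Apply \eqref{eq:Holder} for $2U$
with $\theta=1/2$ and $f=g=1_{E_j}$. By the hypothesis and the decay of the
heat kernel,
\[
\int_B\Gamma_U(t,s)1_{E_j}\le\big(M|2^{j+1}B|\big)^{1/2}
\big(Ce^{-4^j/C}|B|\big)^{1/2}.
\]
Summing over $j$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:local}
\avg_B\log\Gamma_U(t,s)1\le L:=C(1+\log M).
\end{equation}

\step{Step 3: A Riccati equation.}
Fix a time $s_0$ before the support of $U$. For $0\le\theta\le1/2$, let
$u_\theta(t)=\Gamma_{\theta U}(t,s_0)1$, extended by $1$ for $t\le s_0$.
Then $u_\theta\ge1$ is smooth, and $w_\theta=\log u_\theta$ is a bounded
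solution of
\begin{equation}\label{eq:Riccati}
\partial_tw_\theta-\Delta w_\theta
=\nu_\theta:=|\nabla w_\theta|^2+\theta U .
\end{equation}
Since $U$ is a test function, $u_\theta\in L^\infty$ and
$\nabla u_\theta\in L^2\cap L^\infty(\R^{n+1})$ depend continuously on
$\theta$. Hence, so does $\nu_\theta\in L^1\cap L^\infty$, and
$w_\theta=K\nu_\theta$. It follows that
\[
m(\theta)=\sup_{z,r}\,r^{-n}\iint_{Q(z,r)}\nu_\theta
\]
is finite and continuous, with $m(0)=0$.

\step{Step 4: Bootstrap.}
Suppose that $m(\theta)\le m_0$, where $m_0>0$ is a small constant. Write a
given parabolic ball as $Q=(s,t)\times B$, where $B$ has radius $r$ and
$t-s=2r^2$. Since $u_\theta(t)=\Gamma_{\theta U}(t,s)u_\theta(s)$, we can
apply \eqref{eq:Holder} with $f=1$ and $g=u_\theta(s)^{1/(1-\theta)}$.
Taking logarithms and using both parts of Lemma~\ref{lem:BMO}, we find
\begin{align*}
w_\theta(t)&\le\theta\log\Gamma_U(t,s)1
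+(1-\theta)\log P_{t-s}\big(e^{w_\theta(s)/(1-\theta)}\big)\\
&\le\theta\log\Gamma_U(t,s)1+P_{t-s}w_\theta(s)+Cm(\theta)^2 .
\end{align*}
On the other hand,
\[
w_\theta(t)-P_{t-s}w_\theta(s)
=\int_s^tP_{t-\sigma}\nu_\theta(\sigma)\,d\sigma,
\]
and $P_\tau1_B\ge1/C$ on $B$ for $\tau\le2r^2$. Averaging over $B$, using
\eqref{eq:local} and taking the supremum over $Q$, we arrive at
\[
m(\theta)\le C_1\big(\theta L+m(\theta)^2\big).
\]
We may assume $m_0\le1/(4C_1)$. Let $\theta_0=\min(1/2,\,m_0/(4C_1L))$. For
$\theta\le\theta_0$ we have shown that $m(\theta)\le m_0$ implies
$m(\theta)\le m_0/2$. By continuity, $m(\theta_0)\le m_0$. According to
Lemma~\ref{lem:BMO}, the norm of $w=w_{\theta_0}$ in parabolic $\BMO$ is at
most $C$.

\step{Step 5: The trace inequality.}
Let $\phi\in\cZ$ be real and $F=F_\phi$. We test \eqref{eq:Riccati} with
$\phi^2$, substitute $\partial_t\phi=\div F$ and integrate by parts:
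\[
\iint(|\nabla w|^2+\theta_0U)\phi^2
=2\iint\phi\,\nabla w\cdot(F+\nabla\phi)+2\iint w\,F\cdot\nabla\phi .
\]
The first term on the right is at most
$\iint|\nabla w|^2\phi^2+2\|\phi\|_W^2$. By Proposition~\ref{prop:divcurl}
below, the second one is at most $C\|\phi\|_W^2$. Therefore,
$\theta_0\iint U\phi^2\le C\|\phi\|_W^2$. This extends to complex $\phi$ by
separating real and imaginary parts, and Proposition~\ref{prop:trace}
yields $[U]\le C/\theta_0\le C(1+\log M)$.
\end{proof}

\begin{rem}
The dependence on $M$ has the right order. If $A=I$ and $V=V(t)$, then the
best value of $M$ is $\exp\int_0^TV$. Testing the definition of $[V]$ with
$h=V^{1/2}\otimes f$, where $f\ge0$ varies slowly, gives
$[V]=\frac12\int_0^TV$.
\end{rem}

\begin{cor}\label{cor:equiv}
For a measurable function $V\ge0$ on $(0,T)\times\R^n$, the following are
equivalent.
\begin{enumerate}
\item There is $\beta<\infty$ such that $\iint_EV\le\beta\tcap(E)$ for all
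compact sets $E$.
\item For all $\lambda,\Lambda$ there is $\eps>0$ such that the conclusions
of Theorems~\ref{thm:Cauchy} and~\ref{thm:ODE} hold, with $\delta=T$ and
$\eps V$ in place of $V$, for every system in which $A$ is bounded by
$\Lambda$ and satisfies G\aa rding's inequality with constant $\lambda$,
and $|\oa|^2+|\ob|^2+|c|\le\eps V$.
\item For some $\eps>0$, some real elliptic matrix $A$ and some
$p\in[1,\infty]$, the propagators of
$\partial_t-\div A\nabla-\min(\eps V,k)$ are bounded on $L^p$, uniformly in
$k$ and $0\le s<t\le T$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cap}, (1) means that $[V]<\infty$. Then $\eps V$
satisfies (A2) for small $\eps$, which gives (2). Assertion (3) is a special
case of (2), with $A=I$ and $p=2$. Finally, (3) implies $[V]<\infty$ by
Theorem~\ref{thm:nec}.
\end{proof}

\section{A parabolic div-curl inequality}

It remains to prove the inequality used in Step~5 above. We adapt the
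argument of Coifman, Lions, Meyer and Semmes \cite{CLMS}. Constants depend
only on $n$.

\begin{prop}\label{prop:divcurl}
If $\phi\in\cZ$ is real and $w$ is bounded, then
\[
\Big|\iint w\,F_\phi\cdot\nabla\phi\Big|\le C\|w\|_{\BMO}\|\phi\|_W^2,
\]
where $\BMO$ is the parabolic space.
\end{prop}

\begin{proof}
Fix $\varphi\in C_c^\infty(Q(0,1))$ with integral $1$, and set
$\varphi_r(t,x)=r^{-n-2}\varphi(t/r^2,x/r)$. The maximal characterization
of the parabolic Hardy space and its duality with $\BMO$ \cite{CT,Bo} give
\[
\Big|\iint wf\Big|\le C\|w\|_{\BMO}\,\big\|\sup_{r>0}|\varphi_r*f|\big\|_1
\]
for integrable $f$. We estimate the last factor for $f=F\cdot\nabla\phi$,
where $F=F_\phi$. Let $G=|\nabla\phi|+|F|$.

Differentiate
$\varphi_\rho*\phi(t,x)=\iint\varphi(s,y)\phi(t-\rho^2s,x-\rho y)\,ds\,dy$
in $\rho$, replace $\partial_t\phi$ by $\div F$, and integrate by parts in
$y$. This shows that
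$|\partial_\rho(\varphi_\rho*\phi)(z)|\le C\avg_{Q(z,\rho)}G$. Integration
over $0<\rho<r$ yields
\begin{equation}\label{eq:pointwise}
|\phi-\varphi_r*\phi|\le C\,(d^{-n-1}1_{\{d<r\}})*G .
\end{equation}
Fix $Q=Q(z_0,r)$ and $\phi_0=\varphi_r*\phi(z_0)$. Using the equation for
$\partial_t\phi$ once more, we have on $Q$ that
\[
|\nabla(\varphi_r*\phi)|+r|\partial_t(\varphi_r*\phi)|\le C\avg_{2Q}G,
\]
hence $|\varphi_r*\phi-\phi_0|\le Cr\avg_{2Q}G$. Choose $q\in(1,2)$ with
$\frac1q-\frac1{q'}<\frac1{n+2}$. Then \eqref{eq:pointwise} and Young's
convolution inequality give
\begin{equation}\label{eq:Poincare}
\Big(\avg_Q|\phi-\phi_0|^{q'}\Big)^{1/q'}
\le Cr\Big(\avg_{2Q}G^q\Big)^{1/q}.
\end{equation}
Now observe that
\[
F\cdot\nabla\phi=\div\big((\phi-\phi_0)F\big)
-\tfrac12\partial_t(\phi-\phi_0)^2 .
\]
We move the derivatives onto $\varphi_r$ and apply H\"older's inequality
and \eqref{eq:Poincare} to find
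\[
|\varphi_r*f(z_0)|
\le C\avg_Q\Big(\frac{|\phi-\phi_0||F|}r+\frac{|\phi-\phi_0|^2}{r^2}\Big)
\le C\Big(\avg_{2Q}G^q\Big)^{2/q}.
\]
Since $2/q>1$, the maximal theorem for parabolic balls bounds the $L^1$
norm of the supremum over $r$ by $C\|G\|_2^2\le C\|\phi\|_W^2$.
\end{proof}

\end{document}
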